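\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\Z}{\mathbf Z}
\newcommand{\RP}{\mathbf{RP}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\Pont}{\mathfrak P}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{coroll}[teo]{Corollary}

\begin{document}
\title{Cobordism groups of codimension-one immersions\\ up to dimension nine}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $N(M)$ be the cobordism group of codimension-one immersions in a closed
$n$-manifold $M$. We compute its graded group for the skeletal filtration, in terms
of primary cohomology operations, for every $M$ with $n\le 9$. For $n\le7$ we
determine the group $N(M)$ itself. This extends a theorem of Funar and Gini, removes
its homological hypothesis, and corrects it for non-orientable 7-manifolds.
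\end{abstract}

\tableofcontents

\section{Introduction}

Let $M$ be a closed connected smooth $n$-manifold. Immersions of closed
$(n-1)$-manifolds in $M$, taken up to cobordism, form an abelian group $N(M)$. By the
work of Wells and Vogel \cite{We,Vo} it is $[M,Q\RP^\infty]$. For spheres one gets the
groups $P_n=\pi_n^s(\RP^\infty)$, whose first nine values were found by Liulevicius
\cite{Li}:
\[
\begin{array}{c|ccccccccc}
n&1&2&3&4&5&6&7&8&9\\ \hline
P_n&\Z/2&\Z/2&\Z/8&\Z/2&0&\Z/2&\Z/16\oplus\Z/2&(\Z/2)^3&(\Z/2)^4
\end{array}
\]
The case of 3-manifolds was settled by Benedetti and Silhol \cite{BS} and by Gini
\cite{Gi}. Mukai \cite{Mu} computed the closely related groups of stable self-maps of
$\RP^4$, $\RP^6$ and $\RP^8$.

The best general result known to us is due to Funar and Gini \cite{FG}. Let
$F^k\subset N(M)$ consist of the classes of immersions missing the $(k-1)$-skeleton.
Such an immersion meets the $k$-cells in a cocycle, with class
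$\chi^k\in H^k(M,P_k)$. The classes so obtained form the group $EH^k(M)$ of
\emph{extendible} classes. Those coming from null-cobordant immersions form the
subgroup $NEH^k(M)$ of \emph{null-extendible} classes, and
\[
gr^kN(M)=F^k/F^{k+1}\cong EH^k(M)/NEH^k(M).
\]
The main theorem of \cite{FG} asserts that for $n\le7$
\begin{equation}\label{FG}
gr^*N(M)=H^1(M,P_1)\times EH^2(M)\times H^3(M,P_3)\times\dots\times H^n(M,P_n).
\end{equation}
The factor $EH^2(M)$ is identified there for $n\le4$, and for $5\le n\le7$ when $M$ is
orientable and $\mathrm{Ext}(H_3(M),\Z/8)=0$.

We compute all the groups $EH^k$ and $NEH^k$ in the whole range of the table, with no
hypothesis on $M$. Write $H^k_m=H^k(M,\Z/m)$ and $H^k=H^k_2$. Let $\beta$ be the
integral Bockstein of a class modulo $m$, let $j_*:H^k_m\to H^k_{jm}$ be induced by
$1\mapsto j$, and let $\Pont:H^2\to H^4_4$ be the Pontryagin square. Reductions of
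coefficients are omitted from the notation. In the statements below $w_i$ and
$\bar w_i$ are the tangent and normal Stiefel--Whitney classes of $M$.

\begin{teo}\label{main}
There are decompositions $P_7=\Z/16\oplus\Z/2$, $P_8=(\Z/2)^3$ and $P_9=(\Z/2)^4$
such that the following holds for every $M$ of dimension $n\le9$.
\begin{enumerate}
\item A class $x\in H^2$ lies in $EH^2(M)$ if and only if there are $c\in H^3_4$,
$w\in H^4$ and $e\in H^7_8$ with
\begin{equation}\label{system}
\begin{aligned}
\Pont x&=\beta c+2_*w&&\pmod 4,\\
w^2&=\beta e&&\pmod 2,\\
\Sq^2(e+x^2c)&=\Sq^4\Sq^2c&&\pmod 2.
\end{aligned}
\end{equation}
For $n\le7$ this says that $4_*(x^2)=0$ in $H^4_8$.
\item One has $EH^k(M)=H^k(M,P_k)$ for $k=1,5,8,9$, and
\begin{align*}
EH^3(M)&=\{y\in H^3_8:\ \Sq^4\Sq^2y+\Sq^2(y\,\beta y)\in\Sq^2H^7_{16}\},\\
EH^4(M)&=\{u\in H^4:\ u^2=\Sq^3\Sq^1u\},\\
EH^6(M)&=\{v\in H^6:\ \Sq^2\Sq^1v=0\},\\
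EH^7(M)&=\{t\in H^7_{16}:\ \Sq^2t=0\}\oplus H^7.
\end{align*}
\item One has $NEH^k(M)=0$ for $k\le6$, and
\begin{align*}
NEH^7(M)&=0\oplus\Sq^3\Sq^1H^3,\\
NEH^8(M)&=\{\Sq^2t+z^4:\ z\in H^2_8,\ t\in H^6_{16}\}\oplus\Sq^2\Sq^1H^5\oplus0.
\end{align*}
\item Put $R=\{(z,t)\in H^2_8\times H^6_{16}:\Sq^2t=z^4\}$. Then
$NEH^9(M)=D_1\oplus D_2\oplus D_3\oplus D_4$, where the subgroups $D_i\subset H^9$ are
\begin{align*}
D_1&=\Sq^2H^7+\{w_1^6\,\beta z:\ (z,t)\in R\},\\
D_2&=\{\Sq^2\beta t+\Sq^4\Sq^2\beta z:\ (z,t)\in R\},\\
D_3&=\Sq^2H^7+\{\Sq^4u:\ u\in H^5,\ \Sq^2\Sq^1u=0\},\\
D_4&=\Sq^2H^7+\{\Sq^4\Sq^2u:\ u\in H^3,\ \Sq^3\Sq^1u=0\}.
\end{align*}
\end{enumerate}
\end{teo}

Part 3 is in fact valid for every $n$, and Proposition~\ref{KO} describes $EH^2(M)$
for every $n$. The theorem gives the exact range of validity of \eqref{FG}.

\begin{coroll}\label{range}
Formula \eqref{FG} holds for $n\le6$. For $n=7$ it holds if and only if $\bar w_4=0$,
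and in particular when $M$ is orientable. It fails for
$\RP^4\times\RP^2\times (S^1)^{n-6}$ for all $n\ge7$, and for
$\mathbf{HP}^2\times (S^1)^{n-8}$ for all $n\ge8$.
\end{coroll}

Thus the statement in \cite{FG} needs a correction for $n=7$. In \cite[\S6.2]{FG} the
vanishing of $NEH^7$ is deduced by extending cocycles over the 8-manifold
$M\times(0,1)$. The last obstruction to such an extension has coefficients in $P_7$,
and the vanishing theorem invoked there does not cover it.

In the range of \cite{FG} we also solve the extension problem. Let $b_k=\dim H^k$.
Choose $a_1,\dots,a_r\in H^1$ whose squares are a basis of $\{a^2:a\in H^1\}$, and
complete these squares by $x_1,\dots,x_m$ to a basis of $EH^2(M)$. Choose
$c_j\in H^3_4$ with $\beta c_j=x_j^2$ modulo 2. Let $A$ be the set $H^3_8\times H^6$
with the law
\[
(y,v)+(y',v')=(y+y',\,v+v'+yy').
\]
Let $G$ be the abelian group obtained from $A$ by adjoining generators
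$f_1,\dots,f_r,h_1,\dots,h_m$ and relations
\begin{equation}\label{rel}
4f_i=(4_*(a_i^3),\,0),\qquad 2h_j=(2_*c_j,\,c_j^2).
\end{equation}

\begin{teo}\label{group}
For every $M$ of dimension $n\le7$ there is a group isomorphism
\[
N(M)\cong(\Z/2)^{b_1-r}\oplus G\oplus H^7_{16}\oplus\Lambda,\qquad
\Lambda=\begin{cases}
(\Z/2)^{b_4+1}&n=7,\ \bar w_4=0,\ \bar w_3=0,\\
\Z/4\oplus(\Z/2)^{b_4-1}&n=7,\ \bar w_4=0,\ \bar w_3\ne0,\\
(\Z/2)^{b_4}&\text{otherwise.}
\end{cases}
\]
\end{teo}

We do not determine the extensions for $n=8,9$. A formula for all $n$ would have to
contain the 2-primary stable stems, by the Kahn--Priddy theorem.

\medskip
\noindent{\bf A sketch of proof.} The graded group depends on $Q\RP^\infty$ only as a
space. In our range, classical splitting theorems write this space as a product of
$\RP^\infty$ and three other factors (section~\ref{filt}). We find Postnikov
invariants of these factors in section~\ref{obs}, and read off most of
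Theorem~\ref{main} in section~\ref{comp}. Two higher order operations with values in
$H^9$ remain, and we evaluate them by duality on $\mathrm{Pin}^-$ manifolds. In
section~\ref{grp} one factor is split off by a loop map, and the other extensions are
computed from multiple point classes.

\section{The filtration and a splitting of the classifying space}\label{filt}

Classifying spaces and spectra are localized at 2, and cohomology has coefficients
$\Z/2$ unless stated otherwise. Put $P=\Sigma^\infty\RP^\infty$ and
$X=\Omega^\infty P$. Let $\iota:S^1\to P$ be the bottom cell and $a\in H^1(P)$ the
generator.

For a connected simple space $Y$, let $Y\langle k\rangle$ be its $(k-1)$-connected
cover and $Y[k]$ its $k$-th Postnikov section. We use the same notation for spectra.
Let $E^k(Y)$ be the image of $[M,Y\langle k\rangle]\to H^k(M,\pi_kY)$. Let $B^k(Y)$ be
the image of the set of maps which become null-homotopic in $Y$. The fibration
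$\Omega(Y[k-1])\to Y\langle k\rangle\to Y$ shows that
\begin{equation}\label{B}
B^k(Y)=\mathrm{im}\bigl([\Sigma M_+,Y[k-1]]\longrightarrow
H^{k+1}(\Sigma M_+,\pi_kY)=H^k(M,\pi_kY)\bigr),
\end{equation}
the arrow being given by the Postnikov invariant. These definitions make sense for
any complex $M$, are natural, and commute with products in $Y$. By
\cite[\S\S3--5]{FG} we have $E^k(X)=EH^k(M)$ and $B^k(X)=NEH^k(M)$.

We recall that if $\pi_kY=\Z/2$, then the Postnikov invariant generates the kernel of
$H^{k+1}(Y[k-1])\to H^{k+1}(Y)$. We also use the following published results.

\begin{description}
\item[(a)] (Kahn--Priddy \cite{KP}, Kuhn \cite{Ku}.) Let
$L(k)=\Sigma^{-k}SP^{2^k}(S)/SP^{2^{k-1}}(S)$, so that $L(1)=P$. The sequence
$L(3)\to L(2)\to P\xrightarrow{\lambda}S$ is exact on homotopy groups, and
$\Omega^\infty\lambda:X\to Q_0S^0$ has a homotopy section. As a subquotient of the
Steenrod algebra, $H^*(\Sigma^kL(k))$ has as basis the admissible monomials of length
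$k$ not ending in $\Sq^1$ (see \cite{MP}). In particular $L(3)$ is 10-connected.
\item[(b)] (The Adams conjecture and Sullivan's splitting, see \cite[Ch.~5]{MM},
\cite[Ch.~V]{Ma}.) Let $J$ be the fibre of $\phi=\psi^3-1:BSO\to BSpin$. The composite
of $\phi$ with $BSpin\to BSG$ is null-homotopic. The universal cover of
$Q_0S^0\simeq SG$ is equivalent to a product $J\times C$.
\item[(c)] (Toda \cite{To}.) The 2-primary stable stems in degrees $2,\dots,9$ are
$\Z/2$, $\Z/8$, $0$, $0$, $\Z/2\{\nu^2\}$, $\Z/16\{\sigma\}$,
$(\Z/2)^2\{\bar\nu,\varepsilon\}$ and $(\Z/2)^3\{\nu^3,\eta\varepsilon,\mu\}$. One has
$\eta\sigma=\bar\nu+\varepsilon$, $\eta\bar\nu=\nu^3$ and
$\varepsilon\in\langle\nu^2,2,\eta\rangle$.
\end{description}

\begin{prop}\label{split}
Let $W=\Omega^\infty L(2)$. There is a map $\RP^\infty\times J\times C\times W\to X$
which is an isomorphism on $\pi_i$ for $i\le10$. Moreover $J$ is a retract of
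$X\langle2\rangle$.
\end{prop}

\begin{proof}
Add the standard map $\RP^\infty\to X$, the map $J\times C\to X$ given by the section
in (a), and the map $W\to X$. For $i\le10$ the group $\pi_iL(2)$ maps isomorphically
onto $\ker\lambda_*$, and the section provides a complement. The last assertion is
immediate from (a) and (b).
\end{proof}

On $\pi_{4i}BSO$ the map $\phi$ is multiplication by $3^{2i}-1$, and on $\pi_9$ and
$\pi_{10}$ it is zero. So the groups $P_i$ decompose as follows.
\[
\begin{array}{c|cccccccc}
i&2&3&4&5&6&7&8&9\\ \hline
\pi_iJ&\Z/2&\Z/8&0&0&0&\Z/16&\Z/2&(\Z/2)^2\\
\pi_iC&0&0&0&0&\Z/2&0&\Z/2&\Z/2\\
\pi_iW&0&0&\Z/2&0&0&\Z/2&\Z/2&\Z/2
\end{array}
\]
Here $\pi_7J$ and $\pi_8J$ are generated by $\sigma$ and $\eta\sigma$. As a basis of
$\pi_9J$ we take $\eta^2\sigma$, which comes from $\pi_9Spin$, followed by any element
with non-zero image in $\pi_9BSO$. These are the decompositions of
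Theorem~\ref{main}, in the order $J,C,W$.

\section{Obstruction theory for the three factors}\label{obs}

The spaces $W$, $C$ and $J$ have been much studied. The low homotopy of $L(2)$ can be
found in \cite{Be}, and the first two computations below are probably familiar to
specialists. A study of $Top/O$ in a similar spirit is made in \cite{Kup}. We prove
exactly what is needed.

\subsection{The factor $W$}

Put $\vartheta=\Sq^4+\Sq^3\Sq^1$. The conjugates of $\Sq^3$ and $\Sq^4$ are
$\Sq^2\Sq^1$ and $\vartheta$. Hence on the closed manifold $M$
\begin{equation}\label{wu}
\Sq^2\Sq^1u=\bar w_3u\quad(u\in H^{n-3}),\qquad
\vartheta u=\bar w_4u\quad(u\in H^{n-4}).
\end{equation}

\begin{prop}\label{W}
The spectrum $L(2)[9]$ is the fibre of the map
\[
\Sigma^4H\Z/2\vee\Sigma^8H\Z/2\to\Sigma^8H\Z/2\vee\Sigma^{10}H\Z/2,\quad
(u,b)\mapsto\bigl(\vartheta u,\ \Sq^2b+(\Sq^4\Sq^2+\Sq^5\Sq^1)u\bigr).
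\]
The groups $\pi_4W$ and $\pi_7W$ are generated by $\iota\nu$ and $\iota\nu^2$, and
$\iota\nu^3\ne0$ in $P_{10}$.
\end{prop}

\begin{proof}
Write $(i,j)\in H^{i+j-2}(L(2))$ for $\Sq^i\Sq^j$, where $i\ge2j\ge4$. Put
$g_4=(4,2)$, $g_8=(8,2)$ and $g_{10}=(8,4)$. The Adem relations give
\[
\begin{array}{lll}
\Sq^ig_4=(4+i,2)\ \ (i\le3),&\Sq^2\Sq^1g_4=(6,3),&\Sq^4g_4=\Sq^3\Sq^1g_4=(7,3),\\
\Sq^5g_4=\Sq^6g_4=0,&\Sq^5\Sq^1g_4=(9,3),&\Sq^4\Sq^1g_4=(9,2)+(8,3),\\
\Sq^1g_8=(9,2),&\Sq^4\Sq^2g_4=(10,2),&\Sq^4\Sq^2\Sq^1g_4=(10,3)+(9,4),\\
\Sq^3g_8=(11,2),&\Sq^2\Sq^1g_8=(10,3),&\Sq^2g_8=(10,2)+(9,3),\\
\Sq^1g_{10}=(9,4).
\end{array}
\]
So $g_4,g_8,g_{10}$ are minimal generators through degree 11, and we have relations
\begin{align*}
r_8&=\vartheta g_4,\\
r_{10}&=\Sq^2g_8+(\Sq^4\Sq^2+\Sq^5\Sq^1)g_4,\\
r_{11}&=\Sq^1g_{10}+\Sq^2\Sq^1g_8+\Sq^4\Sq^2\Sq^1g_4.
\end{align*}
In the free module on the generators, the operations $\Sq^1,\Sq^2,\Sq^3,\Sq^2\Sq^1$
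take $r_8$ to $\Sq^5g_4$, $\Sq^6g_4$, $\Sq^7g_4$, $\Sq^6\Sq^1g_4$. Thus $r_8$ and
$r_{10}$ generate all relations through degree 10, and they generate a free module
through degree 11. The map from $L(2)$ to the stated fibre defined by $(g_4,g_8)$ is
therefore bijective on $H^i$ for $i\le9$ and injective on $H^{10}$. This proves the
first assertion.

If $\iota\nu$ were zero, $\iota$ would extend over $S^1\cup_\nu e^5$, contradicting
$\Sq^4a=0$. So $\iota\nu$ generates $P_4=\pi_4W$. The relation $r_8$ and the identity
\[
\vartheta r_8+\Sq^2r_{10}+\Sq^1r_{11}=0
\]
show that $h_2g_4^*$ and $h_2^2g_4^*$ are non-zero in the Adams $E_2$-term of $L(2)$,
because $\vartheta$ is indecomposable. The first class has filtration one and cannot
be a boundary. Neither can the second, since there is no generator in degree 11. They
detect $\iota\nu^2$ and $\iota\nu^3$, and $\pi_{10}L(2)$ injects into $P_{10}$.
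\end{proof}

\subsection{The factor $C$}

Since $C$ is 5-connected, $C[9]=\Omega^\infty\mathbf c$ with
$\mathbf c=(\Sigma^\infty C)[9]$.

\begin{prop}\label{C}
The maps $\nu:\pi_6C\to\pi_9C$ and $\eta:\pi_8C\to\pi_9C$ are isomorphisms. The first
Postnikov invariant of $\mathbf c$ is $\Sq^2\Sq^1$.
\end{prop}

\begin{proof}
The projection to $C$ identifies $\pi_iC$ with $\pi_i^s/\pi_iJ$. An element of
$\pi_9J$ other than $0$ and $\eta^2\sigma$ has non-zero product with $\eta$, as one
sees in $BSO$. Hence $\nu^3\notin\pi_9J$, and the first assertion follows from (c).

By (c) a generator of $\pi_8C$ factors through the 7-dimensional complex
$S^6\cup_2e^7$. So the first Postnikov invariant $k$ is a non-zero combination of
$\Sq^3$ and $\Sq^2\Sq^1$. The next invariant restricts to $\Sq^2$ on $\Sigma^8H\Z/2$,
because $\eta$ acts non-trivially on $\pi_8C$. Hence $\Sq^2k=0$. As
$\Sq^2\Sq^2\Sq^1=0$ and $\Sq^2\Sq^3\ne0$, we get $k=\Sq^2\Sq^1$.
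\end{proof}

\subsection{The factor $J$}

In this subsection $w_i$ and $p_i$ are universal classes, and we keep the same names
for their pull-backs to $J$. All torsion in $H^*(BSO,\Z)$ has order two, and
$\Pont w_2=p_1+2_*w_4$. There are classes $q_1,q_2\in H^*(BSpin,\Z)$ which reduce to
$w_4,w_8$ and satisfy $p_1=2q_1$ and $p_2=q_1^2+2q_2$ (see \cite{Th1,Th2}). The classes
$w_4$ and $w_8$ are non-zero on $\pi_4BSpin$ and $\pi_8BSpin$. For any spherical
fibration with $w_1=w_2=0$, the Wu formulas give
\begin{equation}\label{spin}
\Sq^1w_4=\Sq^1w_8=0,\qquad \Sq^2w_8+\Sq^4\Sq^2w_4+w_4\Sq^2w_4=0.
\end{equation}

We twice use the following remark. If $u$ is a class modulo $m$ with $\beta u=2p$,
then $u$ lifts to a class modulo $2m$ with Bockstein $p$. Indeed, for representing
cochains we have $\delta u=m(2p+\delta g)$, and $u-mg$ is the lift.

\begin{lem}\label{classes}
There are classes $c\in H^3(J,\Z/4)$ and $e\in H^7(J,\Z/8)$, odd on the generators of
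$\pi_3J$ and $\pi_7J$, such that
\[
\beta c=p_1,\qquad\beta e=p_2,\qquad\Sq^2(e+w_2^2c)=\Sq^4\Sq^2c.
\]
\end{lem}

\begin{proof}
By (b), $\phi$ is zero on reduced cohomology modulo 2. Rationally its total Pontryagin
class is
\[
(1+9p_1+81p_2+\cdots)/(1+p_1+p_2+\cdots)=1+8p_1+(80p_2-8p_1^2)+\cdots.
\]
As torsion in $H^*(BSO,\Z)$ is detected modulo 2, we get integrally
\[
\phi^*q_1=4m_1,\quad \phi^*q_2=4m_2,\qquad\text{where }m_1=p_1,\ m_2=10p_2-3p_1^2.
\]

Regard $\phi$ as an inclusion and let $K=BSpin/BSO$, a 2-connected space. Choose
cocycles for which these equalities hold exactly, and extend $m_i$ to a cochain on
$BSpin$. Then $q_i-4m_i$ defines a class $\tilde q_i\in H^{4i}(K,\Z/4)$. It restricts
to $q_i$ and satisfies $\beta\tilde q_i=-\partial m_i$, where $\partial$ is the
connecting homomorphism of the pair.

By (b) the universal spherical fibration on $BSpin$ extends over $K$. Its
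Stiefel--Whitney classes $\tilde w_i$ satisfy \eqref{spin}. Modulo 2 we have
$\tilde q_i-\tilde w_{4i}=\partial u_i$ with $u_i\in H^{4i-1}(BSO)$. The left side is
killed by $\Sq^1$, and $\partial$ is injective modulo 2 in positive degrees. So
$\Sq^1u_i=0$, and $u_i$ has an integral lift $\hat u_i$. Subtracting
$\partial\hat u_i$ from $\tilde q_i$ does not change the Bockstein. We may thus assume
that $\tilde q_i$ reduces to $\tilde w_{4i}$.

Pull back along the canonical map $\Sigma J\to K$ and desuspend. After adjusting signs
we obtain $c\in H^3(J,\Z/4)$ and $d\in H^7(J,\Z/4)$ with $\beta c=m_1$ and
$\beta d=m_2$. Products vanish in a suspension, so \eqref{spin} gives
$\Sq^2d=\Sq^4\Sq^2c$. On the fibre $Spin$ of $J\to BSO$ the classes $c,d$ reduce to the
loop classes of $w_4,w_8$. Hence they are odd on the generators of $\pi_3J,\pi_7J$.

Finally $\beta(d+3p_1c)=10p_2$, so $d+3p_1c$ lifts to a class $e'$ modulo 8 with
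$\beta e'=5p_2$. Then $8p_2=0$, and $e=5e'$ has $\beta e=p_2$. Modulo 2 it equals
$d+w_2^2c$.
\end{proof}

\begin{prop}\label{J}
The space $J[8]$ is the homotopy fibre of the map
\[
K(\Z/2,2)\times K(\Z/4,3)\times K(\Z/2,4)\times K(\Z/8,7)\longrightarrow
K(\Z/4,4)\times K(\Z/2,8)\times K(\Z/2,9)
\]
sending $(x,c,w,e)$ to the differences of the two sides in \eqref{system}. Its first
two Postnikov invariants are $4_*(x^2)$ and $8_*(w^2)$.
\end{prop}

\begin{proof}
Let $Y$ be the fibre. We impose the equations one at a time. The first says that
$\Pont x-\beta c$ lifts along $2_*$. It therefore defines the same space as the
equation $x^2=\beta c$ modulo 2 in the variables $x,c$. There is a fibration
\[
K(\Z/4,3)\xrightarrow{\ \beta\ }K(\Z/2,4)\xrightarrow{\ 4_*\ }K(\Z/8,4),
\]
so this space is the fibre of $4_*(x^2)$, and $c$ is the reduction modulo 4 on
$\pi_3=\Z/8$. In the same way, $e$ and the second equation add a group $\pi_7=\Z/16$
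with invariant $8_*(w^2)$, on which $e$ is the reduction modulo 8. The third equation
adds $\pi_8=\Z/2$. This group is $\eta\pi_7$, because of the term $\Sq^2e$.

By Lemma~\ref{classes} the classes $(w_2,c,w_4,e)$ define a map $J\to Y$. It is onto
on $\pi_2$, $\pi_3$ and $\pi_7$, hence on $\pi_8$. Comparing orders gives
$J[8]\simeq Y$.
\end{proof}

Put $J'=J\langle3\rangle$. It is the fibre of $\phi:BSpin\to BSpin$.

\begin{coroll}\label{J3}
There is an equivalence $(y,t):J'[7]\to K(\Z/8,3)\times K(\Z/16,7)$ with
$\beta y=w_4$ and $\beta t=w_8$ in $H^*(J',\Z/2)$. The next Postnikov invariant is
$\Sq^2t+\Sq^2(y\,\beta y)+\Sq^4\Sq^2y$.
\end{coroll}

\begin{proof}
Identify $\pi_3J=P_3$ with $\Z/8$, from now on, so that the fundamental class $y$ of
$J'$ reduces to $c$. The group $H^4(J',\Z)=\Z/8$ is generated by $\beta y$, and
$2\beta y=\beta c=2q_1$. So $q_1$ is an odd multiple of $\beta y$, and
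$q_1^2=(\beta y)^2$. Therefore $\beta(e-y\,\beta y)=p_2-q_1^2=2q_2$. Let $t$ be a lift
of $e-y\,\beta y$ modulo 16 with $\beta t=q_2$. It is an isomorphism on $\pi_7$. The
stated class is non-zero on $J'[7]$, and it vanishes on $J'$ by Lemma~\ref{classes}.
\end{proof}

\section{Explicit computations}\label{comp}

By Proposition~\ref{split} it suffices to treat the factors separately. The factor
$\RP^\infty$ gives $EH^1(M)=H^1$ and $NEH^1(M)=0$.

\subsection{Extendible cocycles}

\begin{proof}[Proof of Theorem~\ref{main}, parts 1 and 2]
As $n\le9$, every map $M\to Y[8]$ lifts to $Y$. Part 1 is therefore
Proposition~\ref{J}. Corollary~\ref{J3} gives $E^3(J)$, and gives $E^7(J)$ on setting
$y=0$. Proposition~\ref{C} gives $E^6(C)$. Proposition~\ref{W} gives $E^4(W)$ and
$E^7(W)=H^7$. In degrees 8 and 9 there is no obstruction.
\end{proof}

\begin{prop}\label{KO}
In every dimension,
\[
EH^2(M)=\{w_2(\xi):\ \xi\in\widetilde{KO}(M),\ w_1(\xi)=0,\ \psi^3\xi=\xi\}.
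\]
\end{prop}

\begin{proof}
We have $EH^2(M)=E^2(J)$, because $J$ is a retract of $X\langle2\rangle$ with the same
$\pi_2$. The reflection map $\RP^\infty\to SO$ shows that $[M,SO]\to H^1$ is onto, so
$[M,BSpin]$ injects into $[M,BSO]$. Hence $\xi$ lifts to $J$ exactly when
$\psi^3\xi=\xi$ holds 2-locally. Passing to an odd multiple removes the localization
and does not change $w_2$.
\end{proof}

\subsection{Null-extendible cocycles}

\begin{proof}[Proof of Theorem~\ref{main}, part 3]
We apply \eqref{B}, with no restriction on $n$. Products vanish on $\Sigma M_+$, so
Proposition~\ref{J} gives $B^k(J)=0$ for $k\le7$. For a map $\Sigma M_+\to J[7]$ the
first two equations of \eqref{system} imply that $\beta c$ and $\beta e$ are even. So
$c$ and $e$ are reductions of the suspensions of some $z\in H^2_8$ and $t\in H^6_{16}$.
All pairs $(z,t)$ occur, by Corollary~\ref{J3}. The last invariant of $J[8]$ takes the
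value $\Sq^2t+\Sq^4\Sq^2z=\Sq^2t+z^4$. This gives $B^8(J)$.

Proposition~\ref{C} gives $B^6(C)=0$ and $B^8(C)=\Sq^2\Sq^1H^5$. Proposition~\ref{W}
gives $B^4(W)=B^8(W)=0$ and $B^7(W)=\vartheta H^3=\Sq^3\Sq^1H^3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{range}]
By a count of orders, \eqref{FG} holds exactly when all $NEH^k(M)$ vanish and
$EH^k(M)=H^k(M,P_k)$ for $k\ne2$. For $n\le7$ the only condition left is
$\vartheta H^3=0$. It is empty for $n\le6$, and by \eqref{wu} it means $\bar w_4=0$ for
$n=7$. It holds for orientable $M$, since $\Sq^3\Sq^1=\Sq^1\Sq^2\Sq^1$.

If $\alpha_1,\alpha_2,\alpha_3$ are the generators of
$H^1(\RP^4\times\RP^2\times S^1)$, then
$\Sq^3\Sq^1(\alpha_1\alpha_2\alpha_3)=\alpha_1^4\alpha_2^2\alpha_3\ne0$. The generator
of $H^4(\mathbf{HP}^2)$ is not extendible, since its square is non-zero. Both failures
persist in any manifold which retracts onto the example.
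\end{proof}

\subsection{The top cell of a 9-manifold}

We now prove part 4. Let $n=9$, so that $B^9(Y)$ is the kernel of
$H^9(M,\pi_9Y)\to[M,Y]$. Proposition~\ref{W} and \eqref{B} give $B^9(W)=D_4$, as
$\Sq^5\Sq^1$ vanishes on $H^3$.

The stable map $\eta\wedge1:\Sigma P\to P$ yields a map $\Sigma\RP^\infty\to J$ which
is non-zero on $\pi_2$. So the first arrow of the exact sequence
$[M,\Omega J]\to H^1\to[M,J']\to[M,J]$ is onto, and $B^9(J)=B^9(J')$.

By Corollary~\ref{J3}, the maps $\Sigma M_+\to J'[8]$ realize exactly the pairs
$(z,t)\in R$. The classes $q_1,q_2$ identify $BSpin[8]$ with the 2-localization of
$K(\Z,4)\times K(\Z,8)$, and the last expression in \eqref{spin} is the next Postnikov
invariant. By naturality,
\begin{equation}\label{D2}
\text{the image of $B^9(J')$ in $H^9(M,\pi_9BSpin)$ is $D_2$.}
\end{equation}

Suppose first that $\Sq^2H^7=H^9$. Multiplication by $\eta$ is injective on $\pi_8C$
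and on $\pi_8J$. Hence $B^9(C)=H^9=D_3$, and $B^9(J')$ contains $\eta^2\sigma$. With
\eqref{D2} this proves part 4 in this case.

From now on suppose that $\Sq^2H^7=0$, that is $\bar w_2=0$. Let $M^\perp$ be the Thom
spectrum of the stable normal bundle. We write $U$ for Thom classes, placed in degree
zero. Atiyah duality \cite{At} gives $E^{-1}(M)=\pi_{10}(E\wedge M^\perp)$ for any
spectrum $E$, and the top cell of $M$ corresponds to the bottom cell of $M^\perp$. The
normal bundle minus its determinant line bundle is spin. So there is a map
\[
M^\perp\longrightarrow T:=MSpin\wedge\Sigma^{-1}P
\]
which pulls $U\otimes a^{i+1}$ back to $w_1^iU$. The next two lemmas, together with
\eqref{D2}, complete the proof of Theorem~\ref{main}.

\begin{lem}
If $\bar w_2=0$, then $B^9(C)=D_3$.
\end{lem}

\begin{proof}
For a connective spectrum $Z$, the last Postnikov invariant of $\mathbf c$ defines a
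natural homomorphism $\Phi_Z:\pi_{10}(\mathbf c[8]\wedge Z)\to H_0(Z)$. Its image is
the kernel of $H_0(Z,\pi_9\mathbf c)\to\pi_9(\mathbf c\wedge Z)$. An element $g$ of its
domain has a leading term $\bar g\in H_4(Z)$.

If $Z=T$ and $\bar g=0$, then $g$ comes from $H_2(T,\pi_8\mathbf c)$. There $\Phi_T$ is
dual to $\Sq^2:H^0(T)\to H^2(T)$, which is zero. So
$\Phi_T(g)=\langle\omega,\bar g\rangle$ for some $\omega\in H^4(T)$. Write
\[
\omega=\alpha\,\Sq^4(U\otimes a)+\alpha'\,U\otimes a^5 .
\]
For $Z=S^0\cup_\nu e^4$ we have $\Phi_Z\ne0$, because
$\pi_9\mathbf c=\nu\pi_6\mathbf c$. The unit extends to a map $Z\to MSpin\to T$, which
kills $U\otimes a^5$. Hence $\alpha=1$.

For $Z=\Sigma^{-1}P$ we have $\Phi_Z=0$. Indeed, the map $\mathbf c\to S[9]$ adjoint
to $C\to Q_0S^0$ sends the generator of $\pi_9\mathbf c$ to $\nu^3$, and
$\iota\nu^3\ne0$ in $\pi_{10}(S[9]\wedge P)=P_{10}$ by Proposition~\ref{W}. The
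generator of $H_4(Z)$ is a leading term, because the operations of degree three vanish
on $a^2$. Hence $\alpha'=0$.

So the Postnikov invariant takes the value $\bar w_4u$ on any element of
$\mathbf c[8]^{-1}(M)$ with leading class $u\in H^5$. The classes $u$ which occur are
those with $\Sq^2\Sq^1u=0$. For them $\bar w_4u=\Sq^4u$ by \eqref{wu}.
\end{proof}

\begin{lem}
If $\bar w_2=0$, then $D_2=0$, and $\eta^2\sigma\in B^9(J')$ if and only if $D_1\ne0$.
\end{lem}

\begin{proof}
The spin orientation of $ko$ and the $ko$-module structure of $ko\langle4\rangle$ give
a homomorphism
\[
I:[M,Spin]=ko\langle4\rangle^{-1}(M)\longrightarrow
\pi_{10}(ko\langle4\rangle\wedge T)\longrightarrow ko\langle4\rangle_{11}(P).
\]
It is known that $ko_{11}(P)=\Z/2^7$ (see \cite{BG}). Exactly seven of the groups
$H_{11-i}(P,\pi_iko)$ are non-zero, namely for $i=0,1,2,4,8,9,10$, and each has order
two. So all of them survive, and $ko\langle4\rangle_{11}(P)=\Z/16$. Its reduction
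modulo 2 is the leading term in $H_7(P)$, and its element 8 comes from
$H_1(P,\pi_{10}ko)$.

Let $\omega_9\in[M,BSpin]$ and $\omega_{10}\in[M,Spin]$ be the generators of
$\pi_9BSpin$ and $\pi_9Spin$, placed on the top cell. View $\xi\in[M,Spin]$ as a bundle
over $\Sigma M_+$, and let $u(\xi)\in H^3$ be the desuspension of $w_4(\xi)$. We have
just seen that
\[
I(\omega_{10})=8,\qquad I(\xi)\equiv\langle w_1^6\,u(\xi),[M]\rangle\pmod2.
\]
As $\eta\omega_9=\omega_{10}$, we get $\omega_9\ne0$. So $D_2=0$ by \eqref{D2}.

We claim that $I(\phi\xi)=8I(\xi)$. Let $B$ be the 10-skeleton of a minimal 2-local
cell structure on $BSpin$, and $\xi_0$ the universal class on it. The group $H^8(B,\Z)$
is torsion-free, $H^9(B)=0$, and $H^{10}(B)$ is spanned by $w_4w_6$ and $\Sq^2w_8$. The
class $\phi\xi_0-8\xi_0$ has $q_1=0$, so it lifts to $BO\langle8\rangle$. The leading
class of a lift is the degree 8 term of the Pontryagin character, which is
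\[
(81-9)\,\frac{p_1^2-2p_2}{12}=12\,(q_1^2-2q_2).
\]
Since $\Sq^2(w_4^2)=0$, there is $\gamma:B\to BO\langle8\rangle$ with leading class
$q_1^2-2q_2$. Then $\phi\xi_0-8\xi_0-12\gamma$ comes from $H^{10}(B,\pi_{10}ko)$.

Pull back along $\xi:\Sigma M_+\to B$. The group $H^{10}(B)$ maps to zero, because
products vanish and $\Sq^2H^7=0$. So $\phi\xi=8\xi+12\,\xi^*\gamma$. The leading class
of $\xi^*\gamma$ is $-2q_2(\xi)$, which is even. Hence $I(\xi^*\gamma)$ comes from
$ko\langle9\rangle_{11}(P)$, a group of order four. The claim follows.

By the fibration $Spin\xrightarrow{\phi}Spin\to J'$, we have $\eta^2\sigma\in B^9(J')$
exactly when $\omega_{10}=\phi\xi$ for some $\xi$. By the claim, this happens exactly
when $w_1^6u(\xi)\ne0$ for some $\xi$ with $\phi\xi\in\{0,\omega_{10}\}$.

Let $M_0$ be $M$ minus an open ball, which is homotopy equivalent to an 8-complex. The
condition $\phi\xi\in\{0,\omega_{10}\}$ says that $\xi|M_0$ lifts to $\Omega J'$. Every
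map $M_0\to Spin$ extends over $M$, since $\omega_9\ne0$. Restriction to $M_0$ is
bijective on cohomology in degrees at most 7 and injective in degree 8. So by
Corollary~\ref{J3} the maps $M_0\to\Omega J'$ realize exactly the pairs $(z,t)\in R$.
The classes $u(\xi)$ in question are therefore the classes $\beta z$ with
$(z,t)\in R$.
\end{proof}

\section{The group structure up to dimension seven}\label{grp}

Let $n\le7$. Let $V=L(2)[7]$ be the fibre of $\vartheta$, so that $[M,W]=V^0(M)$.

\begin{lem}\label{loop}
There is a loop map $\rho:X\to W[7]$ which is null-homotopic on $\RP^\infty$, and whose
composite with $W\to X$ is an isomorphism on $\pi_i$ for $i\le7$.
\end{lem}

\begin{proof}
Let $\mathcal D(Z)=(Z\wedge Z)_{h\Z/2}$ be the quadratic construction. The space
$\mathcal D(\Sigma\RP^\infty)$ is the Thom space of $\xi\oplus\ell\oplus\mathbf R$ over
$B(\Z/2\wr\Z/2)$. Here $\xi$ is the standard plane bundle and $\ell$ is the sign line
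bundle of the permutation. Put $s=w_1(\ell)$ and $p=w_2(\xi)$. The defining relation in
the cohomology of this dihedral group is $s\,w_1(\xi)=s^2$. So for $i\ge1$
\[
\Sq(s^iU)=s^iU\,(1+s)^{i+1}(1+s+p).
\]
It follows that $\Sq^1(sU)=s^2U$ and $\Sq^4(sU)=s^3pU=\Sq^3(s^2U)$. Thus
$\vartheta(sU)=0$, and $sU$ defines a stable map
$\mathcal D(\Sigma\RP^\infty)\to\Sigma V$. Compose it with the James--Hopf map
$Q\Sigma\RP^\infty\to Q\mathcal D(\Sigma\RP^\infty)$ and take loops. This defines
$\rho$.

The James--Hopf map is trivial on $\Sigma\RP^\infty$. Since $\nu$ has Hopf invariant
one, it sends $\nu\in\pi_5QS^2$ to a class with non-zero image in
$H_5(\mathcal D(S^2))$. So $\rho_*(\iota\nu)\ne0$. Composing with $\nu$ gives
$\rho_*(\iota\nu^2)\ne0$, by Proposition~\ref{W}.
\end{proof}

\begin{lem}\label{Lambda}
The group $[M,W]$ is isomorphic to $\Lambda$.
\end{lem}

\begin{proof}
There is an exact sequence $0\to H^7/\vartheta H^3\to V^0(M)\to H^4\to0$. We find the
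extension by the method of Larmore and Thomas \cite{LT}. Let $e_0,e_1$ generate the
cohomology of the Moore spectrum $S/2$, and let $\tilde u$ lift $u\in H^4$. Compare
the fibration defining $V$ with the stable cofibration
$M_+\xrightarrow{2}M_+\to M_+\wedge S/2$. This shows that $2\tilde u$ is represented by
the class $d\in H^7$ with $\vartheta(u\otimes e_0)=d\otimes e_1$. The Cartan formula
gives
\[
d=\Sq^3u+(\Sq^3u+\Sq^2\Sq^1u)=\Sq^2\Sq^1u.
\]
Now apply \eqref{wu}.
\end{proof}

We also need the multiple point classes $\theta_k\in H^k(X)$. For a generic immersion
$f$, the class $\theta_k(f)$ is dual to the locus of $k$-fold points. The total class
$\theta=1+\theta_1+\theta_2+\cdots$ satisfies $\theta(f+g)=\theta(f)\theta(g)$. The map
$\theta_k:P_k\to\Z/2$ is onto for $k=1,2,3,6$, so that $\theta_k$ is the reduction of
$\chi^k$ on $F^k$ for these $k$ (see \cite{KS,Ec} and \cite[\S\S2, 4, 7]{FG}). For
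$a\in H^1$ let $[a]$ be the class of a dual embedded hypersurface, that is, the
composite $M\to\RP^\infty\to X$. Then $\theta[a]=1+a$.

\begin{lem}\label{double}
If $x\in H^2$ and $c\in H^3_4$ satisfy $\beta c=x^2$ modulo 2, there is $h\in F^2$ with
\[
\chi^2(h)=x,\qquad\chi^3(2h)=2_*c,\qquad\theta_6(2h)=c^2.
\]
Moreover $\chi^3(4[a])=4_*(a^3)$ for any class $a$ of degree one on any complex.
\end{lem}

\begin{proof}
The space $X\langle2\rangle$ has the same third Postnikov section as $J$. So it carries
the universal classes $x$ and $c$, and by Proposition~\ref{J} maps from $M$ realize
every solution of $\beta c=x^2$. A class of degree three modulo $2^j$ which vanishes on
$X\langle3\rangle$ comes from $K(\Z/2,2)$. Hence it is $0$ or $\beta x$, and these two
are distinct modulo 2. After adding $\beta x$ to $c$ if necessary, we may therefore
assume that $c$ reduces to $\theta_3$. This only permutes the solutions.

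Let $h$ be the universal element on $X\langle2\rangle$. The classes $\chi^3(2h)$ and
$2_*c$ agree on $X\langle3\rangle$. Both vanish modulo 2, because
$\theta(2h)=\theta(h)^2$. So they are equal. The same identity gives
$\theta_6(2h)=c^2$.

For the last assertion take $h=2[a]$ on $\RP^\infty$. Then $x=a^2$, and $c$ is non-zero
since $\beta c=a^4$. So $c$ is the generator $2_*(a^3)$ of $H^3(\RP^\infty,\Z/4)=\Z/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{group}]
Let $K$ be the kernel of $\rho_*:N(M)\to[M,W]$. By Lemmas~\ref{loop} and~\ref{Lambda}
we have $N(M)\cong K\oplus\Lambda$, compatibly with the filtration, and $K$ contains
the classes $[a]$. By Theorem~\ref{main} the graded pieces of $K$ are $H^1$,
$EH^2(M)$, $H^3_8$, $H^6$ and $H^7_{16}$.

We first show that $K\cap F^7\cong H^7_{16}$ is a direct summand of $K$. We may assume
$n=7$. Every stable map $M\to P$ factors through $\RP^8$, whose identity has stable
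order 16 by \cite[Corollary 3 to Theorem 4.3]{To2}. So $16N(M)=0$. If $M$ is
orientable, $K\cap F^7=\Z/16$ is then a cyclic subgroup of maximal order, hence a
summand. If $M$ is non-orientable, consider the homomorphism $N(M)\to H^7$ which pulls
back the generator of $H^7(P)$. It is non-zero on $F^7$, because $\RP^7$ is
parallelizable, and it vanishes on $\iota\nu^2$. So it is an isomorphism on
$K\cap F^7=\Z/2$.

It remains to compute $\bar K=K/(K\cap F^7)$. The pair $(\chi^3,\theta_6)$ identifies
the image of $K\cap F^3$ in $\bar K$ with $A$. Indeed it is bijective on the graded
pieces, and the law of $A$ is the multiplicativity of $\theta$.

Put $f_i=[a_i]$. Then $\chi^2(2f_i)=a_i^2$ and $\theta(4f_i)=1+a_i^4$. Let $h_j$ be the
projection to $K$ of the element given by Lemma~\ref{double} for $(x_j,c_j)$. The
projection changes it by an element of $F^4$, which affects none of the three
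formulas of that lemma. So the relations \eqref{rel} hold in $\bar K$.

Now let $a\in H^1$ satisfy $a^2=0$. Then $a$ is pulled back from $B\Z/4$. On that
space $2[a]\in F^3$, and $y=\chi^3(2[a])$ lies in
\[
H^3(B\Z/4,\Z/8)=\mathrm{Hom}(\Z/4,\Z/8)\cong\Z/4.
\]
By Lemma~\ref{double}, $2y=4_*(a^3)=0$. So $y=2y'$ for some $y'$, and $y'$ reduces to
zero modulo 2, as does every element of this group. Pull $y'$ back to $M$. Since
$\theta(2[a])=1$, the element $[a]-(y',0)$ of $\bar K$ lifts $a$ and is killed by 2.

Applying this to a basis of $\{a:a^2=0\}$, we obtain a homomorphism
$(\Z/2)^{b_1-r}\oplus G\to\bar K$. It is onto, since its image covers each graded
piece. Both groups have order $2^{b_1}\,2^{r+m}\,|A|$, so it is an isomorphism.
\end{proof}

\end{document}
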